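\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\GL}{\mathrm{GL}_1}

\begin{document}
\title{On the commutativity of the $I$-adic tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a $p$-local commutative $S$-algebra with even homotopy, and let
$I_*$ be generated by a regular sequence in non-negative degrees. Baker and
Lazarev asked whether the $I$-adic tower
\[
R/I\longleftarrow R/I^2\longleftarrow\cdots\longleftarrow R/I^s
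\longleftarrow\cdots
\]
is multiplicative. We determine to within two levels how commutative it is
in general. The stage $R/I^s$ is an $\EE_n$ $R$-algebra, compatibly with the
maps of the tower, whenever
\[
n+1\leqslant\frac{2(p-1)}{p}\,s,
\]
and there is one ideal of $MU_*$ for which no stage exceeds this bound by
more than~$2$. We obtain upper bounds for Morava $E$-theory as well. At
height one a second construction does better than the general one: at every
prime, the $K(1)$-local Moore spectrum of order $p^s$ is an $\EE_{2s-C}$
ring for a constant $C$, and it is not an $\EE_{2s}$ ring.
\end{abstract}

\maketitle

\section*{Introduction}

In their work on the Adams Spectral Sequence for $R$-modules, Baker and
Lazarev~\cite{BL} associate to a regular quotient $R/I$ of a commutative
$S$-algebra $R$ an \emph{internal $I$-adic tower} of $R$-modules $R/I^s$ with
$\pi_*R/I^s=R_*/I_*^s$. They end by asking whether it is a tower of $R$ ring
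spectra, or of $R$-algebras. The bottom stage is associative~\cite{Ang}, but
Morava $K$-theory shows that it need not be an $\EE_2$ ring. When $I_*$ is
finitely generated the limit is a commutative $R$-algebra. We study the rate
at which commutativity appears in between.

Localize at a prime $p$ and put $\sigma=(p-1)s/p$. Let $N(s)$ be the largest
$n$ such that $R/I^s$ is an $\EE_n$ $R$-algebra for every even $R$ and every
regular ideal generated in non-negative degrees. Theorems~\ref{thm:main}
and~\ref{thm:MU} give
\[
\lfloor2\sigma\rfloor-1\leqslant N(s)\leqslant2\lfloor\sigma\rfloor+1.
\]
The maps of the tower are multiplicative, the ideal need not be finitely
generated, and a single ideal of $MU_*$ gives the upper bound for all $s$.
For particular ideals the growth can be faster. Theorem~\ref{thm:K1}
determines it, up to an additive constant, for the $p$-adic towers of
$K$-theory and of the $K(1)$-local sphere, where the rate is $2s$.

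Associative structures on $I$-adic towers are due to W\"uthrich~\cite{Wu}.
The closest earlier result is Burklund's theorem~\cite{Bu}: if the cofibre of
a map $J\lra R$ has a unital multiplication, then the cofibre of
$J^{\wedge s}\lra R$ is an $\EE_{s-1}$ $R$-algebra. In the language
of~\cite{BL} this concerns the \emph{external} tower, which is the internal
one for principal ideals and otherwise has different homotopy groups. Our
lower bound is $s-1$ at $p=2$, and grows faster at odd primes. The upper bound
shows that $s-1$ cannot be replaced by $s+1$ in Burklund's theorem. For Moore
spectra, \cite{Bu} gives the rate $s$ at odd primes and $2s/3$ at $p=2$; our
rate $2s$ holds after $K(1)$-localization.

We use Burklund's obstruction theory, but make the obstructions vanish in a
different way. We replace $R$ by a weighted commutative algebra with
polynomial homotopy, whose extra generators satisfy a vanishing line of slope
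$2(p-1)/p$. Its construction draws on the use of Wilson spaces by Hahn, Raksit
and Wilson~\cite{HRW} and on the cellular methods of~\cite{GKR,HW}. The upper
bounds come from power operations, in the spirit of Strickland~\cite{St}. At
height one we use James--Hopf maps and Rezk's logarithm~\cite{Re} to make
$p^s$ the image of a polynomial generator under a highly structured map.

\section*{Conventions, terminology and recollections}

All spectra are localized at $p$, and $H_*$ denotes mod $p$ homology. We speak
of commutative $S$-algebras as in~\cite{EKMM}, and make all constructions in
the underlying $\infty$-categories~\cite{HA}. A spectrum is \emph{even} if its
odd homotopy groups vanish. In Sections~\ref{sec:tower}--\ref{sec:main}, $R$
is an even commutative $S$-algebra and $I_*$ is generated by a finite or
infinite regular sequence $u_1,u_2,\ldots$ of non-negative degrees. The
condition on degrees is no restriction if $R$ is connective or periodic.
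Throughout,
\[
\sigma=\frac{p-1}{p}\,s.
\]

For even $e\geqslant0$, the homology of $\Omega^\infty\Sigma^eMU$ with
coefficients in $\Z_{(p)}$ is polynomial on even generators over the group
ring of $\pi_0$~\cite{Wi,RW}. Let $k$ be the Thom spectrum of the infinite
loop map $\Omega^\infty\Sigma^2MU\lra BU$. It is connective, even and of
finite type, with $\pi_0k=\Z_{(p)}$. As a commutative $S$-algebra it is built
from even cells, so it maps to every even commutative
$S$-algebra~\cite[\S3.2]{HRW}.

A \emph{weighted} $k$-algebra is a graded one,
$A=\bigvee_{w\geqslant0}A(w)$, with $A(0)=k$. We use the following standard
description of cells~\cite{BM,GKR}. A weighted $\EE_n$ algebra $A$ is obtained
from the unit by coning off, for $w=1,2,\ldots$ in turn, the module
$\Sigma^{-n-1}(\Br^nA)(w)$ in weight $w$. If $A\lra A'$ is an equivalence in
weights below $w$, its cofibre in weight $w$ is that of
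$\Sigma^{-n}\Br^nA\lra\Sigma^{-n}\Br^nA'$. We write $C_r(\RR^n)$ for the
ordered configuration space and $C_r(\RR^n)^+$ for its one point
compactification.

\section{The internal $I$-adic tower}\label{sec:tower}

We begin with a description of the tower which commutes with base change; for
related uses of spherical polynomial rings see~\cite{Be}. Let $S[x_i]$ be the
free associative algebra on a class of degree $|u_i|$, and put
$P=\bigwedge_iS[x_i]$. This is a wedge of spheres indexed by the monomials
$x^\alpha$, and it is graded by the multi-indices $\alpha$. The monomials with
$|\alpha|\geqslant s$ form a submodule $P_{\geqslant s}$. Since $R$ is
commutative, the $u_i$ determine a map of associative algebras $P\lra R$, and
we set
\begin{equation}\label{eqn:tower}
R/I^s=R\wedge_P(P/P_{\geqslant s}).
\end{equation}

\begin{prop}\label{prop:tower}
The fibre of $R/I^{s+1}\lra R/I^s$ is a wedge of suspensions of
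$R/I=R/u_1\wedge_RR/u_2\wedge_R\cdots$, indexed by the monomials of degree
$s$. The map $R\lra R/I^s$ induces an isomorphism
$R_*/I_*^s\cong\pi_*R/I^s$.
\end{prop}
\begin{proof}
The grading forces $P$ to act on $P_{\geqslant s}/P_{\geqslant s+1}$ through
its augmentation, which gives the first statement. All the layers are even, so
the fibre sequences are short exact on homotopy. The generator of the summand
indexed by $\alpha$ maps to the image of $u^\alpha$. These monomials form a
basis of $I_*^s/I_*^{s+1}$ over $R_*/I_*$~\cite[Theorem~16.2]{Ma}, and the
second statement follows by induction.
\end{proof}

\begin{rem}
This is the tower of~\cite{BL} whenever the latter is defined. Write $I^s$ for
the fibre of the map from $R$ to their $s$th stage. By the calculations
of~\cite[\S5]{BL}, the map $I^{s+1}\lra I^s$ is zero in cohomology with
coefficients in any $R/I$-module spectrum. The layers of~\eqref{eqn:tower} are
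such spectra, so the identity of $R$ extends inductively to a map of towers.
It is an isomorphism on homotopy groups.
\end{rem}

\section{Weighted commutative algebras with polynomial homotopy}
\label{sec:weighted}

Call a weighted commutative $k$-algebra \emph{evenly built} if it is obtained
from $k$ by attaching commutative algebra cells of positive weight and even
dimension. Maps from such an algebra to an even commutative $k$-algebra can be
constructed cell by cell without obstruction.

\begin{thm}\label{thm:model}
For each even $d\geqslant0$ there is an evenly built algebra $F$, whose first
cell is a class $x$ of weight $1$ and degree $d$, such that
\[
\pi_*F=k_*[x,y_1,y_2,\ldots].
\]
Each $y_j$ has some weight $w\geqslant p$, and its degree is even and at least
$wd+2(w-1)$.
\end{thm}

We first show that polynomial homotopy is automatic.

\begin{lem}\label{lem:poly}
Suppose that $F$ is evenly built and that each $F(w)$ is connective, even and
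of finite type. Then $\pi_*F$ is a polynomial algebra over $k_*$.
\end{lem}
\begin{proof}
Write $Q$ for indecomposables over $k_*$, and lift a homogeneous basis of
$Q\pi_*F\otimes_{k_*}\F_p$ to $\pi_*F$. By Nakayama's Lemma the lifts generate
$\pi_*F$. We show that any finitely many of them, say $z_1,\ldots,z_r$ of
weights at most $w$, are algebraically independent.

Let $F'$ be the quotient of $F$ by the weights above $w$, and forget the
weights. The fibre $G$ of $\gl F'\lra\gl k$ is connective and even. A class
$z$ of degree $e$ in the augmentation ideal of $\pi_*F'$ is nilpotent, so it
gives $1+z\in\pi_eG$, and this extends to a map $\Sigma^eMU\lra G$. Taking
all such $z$ we obtain a map of augmented commutative $k$-algebras
\[
B=k\wedge\Bigl(\Omega^\infty\bigvee_z\Sigma^{|z|}MU\Bigr)_+\lra F'
\]
which is surjective on homotopy. Its fibre is even, so $F\lra F'$ lifts to a
map of commutative algebras $F\lra B$.

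The ring $\pi_*B$ is a tensor product of polynomial and Laurent polynomial
algebras over $k_*$. Thus $Q\pi_*B$ is free, and the graded ring associated to
the augmentation ideal is the symmetric algebra on $Q\pi_*B$. The images of
the $z_i$ are linearly independent in $Q\pi_*B\otimes\F_p$, because they are
so in $Q\pi_*F'\otimes\F_p$. They therefore form a basis of a direct summand
of $Q\pi_*B$. Looking at the terms of lowest order shows that they satisfy no
polynomial relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $F^1$ be the free commutative $k$-algebra on $x$. Attaching an algebra
cell of weight $w$ changes nothing in lower weights, and attaches a module
cell in weight $w$. We can therefore form $F^w$ from $F^{w-1}$ by killing the
odd homotopy in weight $w$, one degree at a time, with finitely many even
cells for each nonzero group. Let $F$ be the colimit. By
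Lemma~\ref{lem:poly}, $\pi_*F$ is polynomial. In weights below $p$ we already
have $\pi_*F^1=k_*[x]$, so there are no further generators in those weights.

For the rest of the proof we subtract $wd$ from all degrees in weight $w$. We
show by induction that the cells and the polynomial generators of weight $w$
have degree at least $2w-2$. This holds for $w=1$. Assume it below weight $w$,
and put $A=F^{w-1}$. The algebra $\Br^2A$ is the double suspension of $A$
among augmented commutative algebras. Each of its cells has degree at least
twice its weight, so $(\Br^2A)(w)$ is $2w$-connective.

Let $z_j$ run through the polynomial generators of weight less than $w$. The
free associative algebra $k[z_j]$ is a weighted $\EE_2$
algebra~\cite{Lu,HW}, and $\Br^2k[z_j]$ is a free $k$-module with one
generator in each multiple of the bidegree of $\Sigma^2z_j$. Hence
$D=\bigwedge_jk[z_j]$, formed over $k$, has only even $\EE_2$ cells, and
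$(\Br^2D)(w)$ is $2w$-connective too.

Let $D'$ be built from the cells of $D$ of weight less than $w$. Since $A$ is
even in those weights, there is an $\EE_2$ map $D'\lra A$ sending each $z_j$
to $z_j$. Both maps in
\[
D\longleftarrow D'\lra A
\]
are equivalences in weights below $w$. As $D'$ has no cells of weight $w$,
their cofibres in weight $w$ are $\Sigma^{-2}(\Br^2D)(w)$ and
$\Sigma^{-2}(\Br^2A)(w)$. These are $(2w-2)$-connective, so
\[
\pi_iD(w)\cong\pi_iD'(w)\cong\pi_iA(w)\qquad(i\leqslant2w-4).
\]
In this range $\pi_*A(w)$ is therefore even and decomposable. The cells
attached to form $F^w$ have dimension at least $2w-2$, so they do not change
these groups. The generators of weight $w$ have even degree greater than
$2w-4$, which completes the induction.
\end{proof}

\section{$\EE_n$ structures on the $I$-adic tower}\label{sec:main}

\begin{thm}\label{thm:main}
The module $R/I^s$ is an $\EE_n$ $R$-algebra in each of the following cases.
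\begin{enumerate}
\item[i)] $n+1\leqslant2\sigma$.
\item[ii)] The regular sequence has one term, $n$ is even and $n<2\sigma$.
\end{enumerate}
If $n(s)$ is the largest $n$ so obtained, the $\EE_{n(s)}$ structures can be
chosen so that every projection $R/I^{s+1}\lra R/I^s$ is a map of
$\EE_{n(s)}$ $R$-algebras.
\end{thm}

The proof rests on the obstruction theory of Burklund~\cite[\S2]{Bu}. We
recall it with its proof in the form we need.

\begin{prop}[Burklund]\label{prop:obs}
Let $J\lra\mathbf1\lra T$ be a cofibre sequence in a presentably symmetric
monoidal stable $\infty$-category with unit $\mathbf1$. For $n\geqslant1$ set
\[
K_r=\Sigma^{-n-1}\bigl(C_r(\RR^n)^+\wedge(\Sigma J)^{\wedge r}\bigr)_{h\Sigma_r}.
\]
If $[K_r,\Sigma T]=0$ for all $r\geqslant2$, then $T$ underlies an $\EE_n$
algebra obtained from $\mathbf1$ by successively coning off maps out of
$K_1=J,K_2,K_3,\ldots$.
\end{prop}
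\begin{proof}
Work with increasingly filtered objects, place $J$ in filtration $1$, and let
$A_1$ be the $\EE_n$ algebra obtained by coning off $J\lra\mathbf1$. Its
associated graded algebra is free on $\Sigma J$ in grading $1$. This is the
first stage of the cell decomposition of the trivial square zero algebra
$\mathbf1\vee\Sigma J$. In grading $r$ the $n$-fold bar construction of the
latter is $\Sigma^{n+1}K_r$, so its $r$th stage is obtained by coning off
$K_r$.

Suppose that the filtered algebra $A_{r-1}$ lifts stage $r-1$. Its graded
pieces vanish in gradings $2,\ldots,r-1$, so its filtration $r-1$ part is $T$.
The obstruction to lifting the next attaching map
$K_r\lra\operatorname{gr}_rA_{r-1}$ to filtration $r$ therefore lies in
$[K_r,\Sigma T]=0$. Cone off a lift to form $A_r$. The colimit has associated
graded object $\mathbf1\vee\Sigma J$ and underlying object $T$.
\end{proof}

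\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\geqslant1$. For each $i$ take the algebra of
Theorem~\ref{thm:model} with $d=|u_i|$, and call its first generator $x_i$.
Let $F$ be the smash product of these algebras over $k$, graded by
multi-indices. There is a map of commutative algebras $F\lra R$ sending $x_i$
to $u_i$, and $P\lra R$ factors through it. In graded $F$-modules set
\[
J_s=F\wedge_PP_{\geqslant s},\qquad T_s=F\wedge_P(P/P_{\geqslant s}).
\]
Forgetting the grading and applying $R\wedge_F(\ )$ is a symmetric monoidal
functor taking $T_s$ to $R/I^s$. It is enough to prove the Theorem for the
tower of the $T_s$.

Put $c=p/(2p-2)$, so that $c\leqslant1$ and $2c\sigma=s$. Define the
\emph{excess} of a homotopy class or a module cell of degree $m$ and
multi-index $\alpha$ to be
\[
|\alpha|-c\Bigl(m-\sum_i\alpha_i|u_i|\Bigr).
\]
Excess is additive under products. Each $x_i$ has excess $1$, and the elements
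of $k_*$ have excess at most $0$. By Theorem~\ref{thm:model}, any other
polynomial generator, of weight $w$ say, has excess at most
\[
w-2c(w-1)=\frac{p-w}{p-1}\leqslant0.
\]
By Proposition~\ref{prop:tower}, $\pi_*T_s=\pi_*F/(x_1,x_2,\ldots)^s$, and
this is concentrated in excess at most $s-1$. Extending a nullhomotopy one
cell at a time, we deduce that
\begin{equation}\label{eqn:van}
[M,T_s]=0\quad\text{if $M$ is built from cells of excess at least $s$.}
\end{equation}

The bar construction for $J_s$ has a cell for each sequence of $j$
nonconstant monomials followed by a monomial of degree at least $s$. This cell
has excess at least $s+j-cj\geqslant s$. Now take $J=J_s$ in
Proposition~\ref{prop:obs}. We claim that $K_r$ is built from cells of excess
at least
\begin{equation}\label{eqn:excess}
rs-c\nu(r-1),
\end{equation}
where $\nu=n+1$ in case (i) and $\nu=n+2/p$ in case (ii).

The space $C_r(\RR^n)^+$ is a finite free based $\Sigma_r$-complex of
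dimension $nr$. So $K_r$ is built from modules $\Sigma^jJ^{\wedge r}$ with
$j\leqslant(n+1)(r-1)$. This proves the claim in case (i), and in case (ii)
when $p=2$.

In case (ii) with $p$ odd, $J$ is a single cell of even degree, and $K_r$ is
the smash product of $F$ with a finite spectrum. The manifold
$C_r(\RR^n)/\Sigma_r$ is orientable. By Poincar\'e duality, the homology of
this finite spectrum, counted down from the top dimension just found, is the
cohomology of $C_r(\RR^n)/\Sigma_r$ with coefficients in the sign
representation. The sum over $r$ of the dual groups is a regrading of
$H_*\Omega^nS^{n+1}$. By Cohen's calculation~\cite[III]{CLM}, it is generated
by one exterior class of weight $1$ and degree $0$, together with classes of
weight $w\geqslant p$ and degree at least $(p-2)w/p$. In weight $r$ it
vanishes below degree $(p-2)(r-1)/p$. This lowers the bound on $j$ to
$(n+2/p)(r-1)$, as claimed.

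In both cases $\nu\leqslant2\sigma$; in case (ii) this is because $pn$ and
$2(p-1)s$ are distinct even integers. So~\eqref{eqn:excess} is at least $s$.
Desuspension increases excess, and~\eqref{eqn:van} gives
$[K_r,\Sigma T_s]=0$. Proposition~\ref{prop:obs} now provides an $\EE_n$
algebra $T_{s,n}$ with underlying module $T_s$.

Finally let $n=n(s)$. The objects coned off in building $T_{s+1,n}$ have cells
of excess at least $s+1$. By~\eqref{eqn:van} there are $\EE_n$ maps
\[
T_{s+1,n(s+1)}\longleftarrow T_{s+1,n}\lra T_{s,n}.
\]
The first is an equivalence, since it is unital and both homotopy modules are
the same quotient of $\pi_*F$. The second is the projection as a map of
modules: it is unital, and $[\Sigma J_{s+1},T_s]=0$ because
$s+1-c\geqslant s$.
\end{proof}

\section{Upper bounds for $MU$ and Morava $E$-theory}\label{sec:examples}

Theorem~\ref{thm:main} applies to the towers over $H\F_p$, $E(n)$ and $K(n)$
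which motivate~\cite{BL}, with $R=MU$ or $MU[v_n^{-1}]$. We now look for
limits on how far it can be improved. Write $D_p$ for the $p$th extended
power.

\begin{lem}\label{lem:closed}
Let $R$ be a commutative $S$-algebra and $T$ an $\EE_{2j}$ $R$-algebra. If
$a\in\pi_dR$, with $d$ even, maps to zero in $T$, then its total power
\[
D_pS^d\lra R\lra T
\]
is null on the skeleton of dimension $pd+2j(p-1)$.
\end{lem}
\begin{proof}
Let $A$ be the free $\EE_{2j+1}$ algebra on $S^d$, mapping to $R$ by $a$. By a
theorem of Hill and Lawson~\cite{HL}, the $\EE_{2j}$ $R$-algebra obtained by
coning off $a$ is $R\wedge_AS$. It maps to $T$, so $A\lra R\lra T$ factors
through the augmentation of $A$ as a map of spectra. In particular it is null
on the summand $C_p(\RR^{2j+1})_+\wedge_{\Sigma_p}S^{pd}$.
By~\cite[III]{CLM}, this summand is $p$-locally the stated skeleton of
$D_pS^d$.
\end{proof}

\subsection*{Example A: $R=MU$}

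Choose polynomial generators $u_i\in\pi_{2i}MU$. Let $\Lambda$ be a nonempty
set of positive integers not congruent to $-1$ modulo $p$, and let
$I_*=(u_i:i\in\Lambda)$.

\begin{thm}\label{thm:MU}
Put $j=\lfloor\sigma\rfloor+1$. If $\Lambda$ has at least $s$ elements, or if
$\binom sj\not\equiv0\bmod p$, then $MU/I^s$ is not an $\EE_{2j}$
$MU$-algebra.
\end{thm}
\begin{proof}
For $i\in\Lambda$ the Hurewicz image of $u_i$ is a polynomial generator of
$H_*MU=\F_p[b_1,b_2,\ldots]$. Let $\mathfrak a$ be the ideal generated by these
images. Applying Proposition~\ref{prop:tower} to $H\F_p\wedge MU$ gives
$H_*(MU/I^s)=H_*MU/\mathfrak a^s$.

For $a\in H_{2m}MU$, write $Q_la$ for the Dyer--Lashof operation $Q^{m+l}a$,
or $Q^{2m+2l}a$ if $p=2$. Then $Q_0a=a^p$ and the $Q_l$ satisfy the Cartan
formula. If $MU/I^s$ were an $\EE_{2j}$ $MU$-algebra, Lemma~\ref{lem:closed}
would give $Q_ja\in\mathfrak a^s$ for every $a\in I_*^s$.

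By Kochman~\cite{Ko}, $Q_1b_i\equiv\pm b_{pi+p-1}$ modulo decomposables. Since
$pi+p-1\notin\Lambda$, the class $y_i=Q_1u_i$ is nonzero in the domain
$H_*MU/\mathfrak a$. Note that $j\leqslant s$. Modulo
$\mathfrak a^{p(s-j)+1}$ the Cartan formula gives
\[
Q_j\prod_{i\in\Gamma}u_i\equiv
\sum_{\substack{\Delta\subseteq\Gamma\\|\Delta|=j}}\;
\prod_{i\in\Delta}y_i\prod_{i\in\Gamma\setminus\Delta}u_i^p,
\qquad
Q_j(u_i^s)\equiv\binom sjy_i^ju_i^{p(s-j)},
\]
where $\Gamma\subseteq\Lambda$ has $s$ elements. Under either hypothesis one
of these is nonzero in $\mathfrak a^{p(s-j)}/\mathfrak a^{p(s-j)+1}$. As
$p(s-j)<s$, it does not lie in $\mathfrak a^s$.
\end{proof}

Taking $\Lambda$ infinite proves the upper bound in the Introduction for all
$s$ at once. If $s<p$ or $s+1$ is a power of $p$, then $\sigma$ is not an
integer and no $\binom sj$ is divisible by $p$. Combining
Theorem~\ref{thm:MU} with Theorem~\ref{thm:main}(ii) we obtain

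\begin{cor}
Suppose that $i\not\equiv-1\bmod p$, and that $s<p$ or $s+1$ is a power of
$p$. For even $n$, the module $MU/u_i^s$ is an $\EE_n$ $MU$-algebra if and
only if $n<2\sigma$.
\end{cor}

For example, if $p=2$ and $s+1$ is a power of $2$, then $MU/u_2^s$ is not an
$\EE_{s+1}$ $MU$-algebra, although $MU/u_2$ is associative.

\subsection*{Example B: Morava $E$-theory}

Let $E$ be a Lubin--Tate spectrum of height $h\geqslant2$, and let
$\mathfrak m=(p,u_1,\ldots,u_{h-1})$ be the maximal ideal of $E_0$. By
Theorem~\ref{thm:main}, $E/\mathfrak m^s$ is an $\EE_n$ $E$-algebra for
$n+1\leqslant2\sigma$. The next result shows that this rate approaches the
best possible as $h$ grows.

\begin{prop}\label{prop:LT}
Let $q=1+p+\cdots+p^{h-1}$. If $s+1$ is a power of $p$ and
\[
j>\frac{p-1}{p-1/q}\,s,
\]
then $E/\mathfrak m^s$ is not an $\EE_{2j}$ $E$-algebra.
\end{prop}
\begin{proof}
We may take the least such $j$, so that $j\leqslant s$. Choose a $p$-typical
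coordinate $t$ and the parameters $u_i$ so that
$[p](t)=pt+_Fu_1t^p+_F\cdots+_Fu_{h-1}t^{p^{h-1}}+_F\cdots$, the next
coefficient being a unit. Put $u=u_{h-1}$ and
\[
B=E_0[[t]]/([p](t)/t,u_1,\ldots,u_{h-2}).
\]
This is a regular local ring with parameters $u,t$, and
$p\in(u,t^{p^h-1})$. The total power operation is a ring homomorphism
$\Psi\colon E_0\lra B$. Since it comes from $B\Sigma_p$, we have
$\Psi(u)=u^p+\varepsilon t^{p-1}$ for some $\varepsilon$.

We claim that $\varepsilon$ is a unit. There is an isogeny
$f\colon F\lra\Psi^*F$ whose kernel is generated by the point $t$~\cite{An},
so $f'(0)$ is a unit times $t^{p-1}$. The ring $B/p$ has a quotient which is a
discrete valuation ring with uniformizer $t$, in which $u$ has valuation
$p^h-p^{h-1}$. There, comparing leading terms of $p$-series gives
$\Psi(u)f'(0)^{p^{h-1}}=f'(0)u$. Hence $\Psi(u)$ has valuation $p-1$, which
proves the claim.

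If $E/\mathfrak m^s$ were an $\EE_{2j}$ $E$-algebra, Lemma~\ref{lem:closed}
and the Gysin sequence of a lens space would give
$\Psi(u)^s\in\mathfrak m^sB+(t^{j(p-1)+1})$. Filter $B$ by giving $t$ weight
$1$ and $u$ weight $p^h-1$. Then $\mathfrak m^sB$ has weight at least
$s(p^h-1)$. Modulo $t^{j(p-1)+1}$, the term of least weight in $\Psi(u)^s$ is
the nonzero term
\[
\binom sj\varepsilon^ju^{p(s-j)}t^{j(p-1)}.
\]
Its weight is less than $s(p^h-1)$ by the choice of $j$, a contradiction.
\end{proof}

\section{The $p$-adic tower at height one}\label{sec:K1}

For $h=1$ the bound in Proposition~\ref{prop:LT} would allow the rate $2s$,
which exceeds that of Theorem~\ref{thm:main}. We show that this rate is
attained. Let $K$ be $p$-complete complex $K$-theory and $L$ the $K(1)$-local
sphere. In this section $R$ is $K$ or $L$, and $R$-modules are
$K(1)$-localized.

\begin{thm}\label{thm:K1}
\leavevmode
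\begin{enumerate}
\item[i)] $K/p^s$ is an $\EE_{2s-4}$ $K$-algebra.
\item[ii)] $L/p^s$ is an $\EE_{2s-6}$ ring if $p$ is odd, and an
$\EE_{2s-28}$ ring if $p=2$.
\item[iii)] $K/p^s$ is not an $\EE_{2s}$ $K$-algebra, and $L/p^s$ is not an
$\EE_{2s}$ ring.
\end{enumerate}
\end{thm}

Nothing is asserted in (i) or (ii) unless the index is positive. By base
change, (ii) gives the same structure on $A/p^s$ over any $K(1)$-local
commutative $S$-algebra $A$.

We recall some facts from~\cite[IX]{BMMS} and~\cite{Ho}. The group
$K^1(B\Sigma_r)$ is zero, and characters embed $K^0(B\Sigma_r)$ in the
$\Z_p$-valued class functions on the elements of $p$-power order. The free
commutative $R$-algebra on a class of degree zero,
\[
R\{t\}=R\wedge\Bigl(\coprod_rB\Sigma_r\Bigr)_+,
\]
is the completed free $R$-module on the monomials in
$t,\theta t,\theta^2t,\ldots$. The operation $\psi(y)=y^p+p\theta(y)$ is a
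ring homomorphism, and in $K$-homology $\psi^it$ is evaluation at a
$p^i$-cycle.

A loop map $f\colon QS^0\lra\GL R$ induces a ring map
$f_*\colon\pi_0(R\wedge QS^0_+)\lra\pi_0R$, and it restricts to units
$f_r\in R^0(B\Sigma_r)$. Let $z_i(f)\in\Z_p^\times$ be the character of
$f_{p^i}$ at a $p^i$-cycle. This is the image of $f_*\psi^i[1]$ in $\pi_0K$.
The $z_i(f)$ are thus the ghost coordinates of a Witt vector over $\Z_p$, so
\begin{equation}\label{eqn:Dwork}
z_i(f)\equiv z_{i-1}(f)\bmod p^i.
\end{equation}
Define
\[
(a,b)=
\begin{cases}
(s,\ s-1)&\text{if $R=K$},\\
(s-1,\ s-2)&\text{if $R=L$ and $p$ is odd},\\
\bigl(4\lfloor\frac{s-2}4\rfloor,\ 4\lfloor\frac{s-2}4\rfloor-8\bigr)
&\text{if $R=L$ and $p=2$}.
\end{cases}
\]
The indices in (i) and (ii) are at most $2b-2$, so we may assume that
$b\geqslant2$.

\begin{lem}\label{lem:ghost}
\leavevmode
\begin{enumerate}
\item[i)] There is a $2a$-fold loop map $f\colon QS^0\lra\GL R$ with
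$z_i(f)=1+p^{sp^i}$ for all $i\geqslant0$, such that $f_*[1]$ and
$f_*\theta[1]$ lie in the subring $\Z_p$ of $\pi_0R$.
\item[ii)] If $g\colon QS^0\lra\GL R$ is a $2a$-fold loop map with
$g_*[1]=1$ and $z_i(g)=1$ for all $i$, then $g$ is trivial as a $2b$-fold loop
map.
\end{enumerate}
\end{lem}
\begin{proof}
The $2a$-fold loop maps are classified by $(\gl R)^0(X_a)$, where
$X_a=\Sigma^{\infty-2a}QS^{2a}$. Let $\bar\rho$ be the complex reduced
standard representation of $\Sigma_r$. The stable James--Hopf maps $j_r$ give
the splitting~\cite{CMT}
\[
X_a\simeq\bigvee_{r\geqslant1}(B\Sigma_r)^{a\bar\rho}.
\]
The map $j_r$ takes a labelled configuration to the sum of its
subconfigurations with $r$ points, and the evaluation map $X_{a-1}\lra X_a$
gives all the points the same two new coordinates. Two facts follow from these
formulae. Evaluation is the wedge of the inclusions of Thom spectra given by
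zero sections. Also, the restriction of $j_r^*\beta$ to $B\Sigma_m$ is zero
for $m<r$, and for $m\geqslant r$ it is the transfer from
$\Sigma_r\times\Sigma_{m-r}$ of the restriction of $\beta$ to the zero
section.

The $K$-theory Euler class $e=\lambda_{-1}\bar\rho$ has character $r$ at
$r$-cycles and $0$ elsewhere. Write $U_a$ for the Thom class of $a\bar\rho$.
It restricts to $eU_{a-1}$.

Let $\ell\colon\gl R\lra R$ be Rezk's logarithm. For $R=K$ it is given
by~\cite[Theorem~1.9]{Re}
\[
\ell(v)=\frac1p\log\frac{v^p}{\psi^pv}.
\]
It acts on $\pi_{2m}$ by $1-p^{m-1}$ for $m>0$, so it is an isomorphism on
homotopy in degrees at least $3$. Taking homotopy fixed points of the Adams
operations gives the same for $L$. Since $b\geqslant2$, the map $\ell$ is an
isomorphism on degree zero cohomology of the summands of $X_a$ and $X_b$ with
$r\geqslant2$.

Suppose that a class $f\in(\gl R)^0(X_a)$ has logarithm
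$\sum_rj_r^*(\beta_rU_a)$ in $K$-theory. Restrict it to $B\Sigma_{p^i}$ and
evaluate at a $p^i$-cycle. The transfers from proper Young subgroups
contribute nothing, and the $p$th power of the cycle consists of $p$ cycles of
length $p^{i-1}$. We obtain
\begin{equation}\label{eqn:ghost}
\log\frac{z_i(f)}{z_{i-1}(f)}=p^{ai}\,\beta_{p^i}(\text{$p^i$-cycle})
\qquad(i\geqslant1).
\end{equation}

To treat $R=L$ we use the fibre sequence $L\lra K\lra K$ for odd $p$, and
$L\lra KO_2\lra KO_2$ for $p=2$. All representations of $\Sigma_r$ are real.
So if $4$ divides $m$, then on $(B\Sigma_r)^{m\bar\rho}$ we have $KO_2^0=K^0$
and $KO_2^{-1}=\eta KO_2^0$. For every $p$, then, a class in
$K^0((B\Sigma_r)^{a\bar\rho})$ lifts to $L$ if the Adams operations fix it.
This is true of $eU_a$. Indeed, the classes which vanish on all proper Young
subgroups form an invariant subgroup containing $eU_a$, restriction to the
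zero section is injective on this subgroup, and $e^{a+1}$ is fixed.

(i) Put $z_i=1+p^{sp^i}$. Since $p^{i-1}\geqslant i$, we have
$\log(z_i/z_{i-1})\in p^{si}\Z_p$. Define $f'$ to be trivial on the bottom
summand and to have $\beta_r=0$ unless $r=p^i$ with $i\geqslant1$. Choose
$\beta_{p^i}$ so that the right hand side of~\eqref{eqn:ghost} is
$\log(z_i/z_{i-1})$. By the choice of $a$ we can take $\beta_{p^i}\in\Z_p$ if
$R=K$ and $\beta_{p^i}\in\Z_pe$ if $R=L$. When $R=L$ and $p=2$ we can take
$\beta_{p^i}\in2\Z_2e$, and choose $f'$ to be the square of another class.

By~\eqref{eqn:Dwork}, all $z_i(f')\equiv1\bmod p$. If $p=2$, then $f'_2$ is
trivial on $\RR\mathrm P^2$. This gives $z_1(f')\equiv1\bmod4$, and
by~\eqref{eqn:Dwork} the same holds for every $z_i(f')$. The logarithm is
injective on these units, so $z_i(f')=z_i/z_0$. Let $f$ be the product of $f'$
with the infinite loop map sending $[1]$ to $z_0$. All ghost coordinates of
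the latter equal $z_0$, so $z_i(f)=z_i$ and $f_*[1]=z_0$.

The condition on $\theta[1]$ matters only for $R=L$ and $p=2$, since otherwise
$\pi_0R=\Z_p$. In that case the subring of $L^0(B\Sigma_2)$ spanned over
$\Z_2$ by $1$ and the transfer maps isomorphically to $K^0(B\Sigma_2)$. The
kernel of the map from $L^0(B\Sigma_2)$ to $K$-theory has square zero and is
killed by $2$. So this subring contains all squares. It also contains the
total power of the integer $z_0$, and hence it contains $f_2$. By its
definition~\cite{Ho}, $\theta$ pairs to an integer with $1$ and with the
transfer. Therefore $f_*\theta[1]\in\Z_2$.

(ii) The class of $g$ is trivial on the bottom summand.
By~\eqref{eqn:ghost}, each $\beta_{p^i}$ vanishes at $p^i$-cycles, and $e=0$
unless $r$ is a power of $p$. Hence $e\beta_r=0$ for all $r$, so $\ell(g)$
restricts to zero in $K^0(X_{a-1})$. This proves (ii) for $K$. It also proves
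(ii) for $L$ at odd primes, where $L^0(X_{a-1})$ injects into $K^0(X_{a-1})$.

For $L$ at $p=2$, the restriction of $\ell(g)$ to each summand of $X_{a-4}$
comes from $KO_2^{-1}$. For $r\geqslant2$, restriction to $X_{a-8}$
multiplies by $e^4=r^3e$. This is divisible by $2$, so it annihilates
$KO_2^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K1}]
Take $f$ from Lemma~\ref{lem:ghost}(i), and form the map of $\EE_{2a}$
$R$-algebras
\[
\varphi\colon R\{t\}\xrightarrow{\;t\mapsto[1]-1\;}R\wedge QS^0_+
\xrightarrow{\;f\;}R.
\]
Then $\varphi(t)=p^s$. In $\pi_0K$ we have $\varphi(\psi^it)=p^{sp^i}$, and so
\[
\varphi(\psi^i\theta t)
=\frac{\varphi(\psi^{i+1}t)-\varphi(\psi^it)^p}{p}=0.
\]
The class $\theta([1]-1)$ differs from $\theta[1]$ by an integer polynomial in
$[1]$. Hence $\varphi(\theta t)$ lies in $\Z_p$, and it is already zero in
$\pi_0R$.

Regard $R\{\theta t\}$ as the free commutative algebra on $1+\theta t$. The
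restriction of $\varphi$ to it is adjoint to an $\EE_{2a}$ map
$\coprod_rB\Sigma_r\lra\GL R$, whose extension to the group completion $QS^0$
satisfies the hypotheses of Lemma~\ref{lem:ghost}(ii). As an $\EE_{2b}$ map,
this restriction is therefore the augmentation $\theta t\mapsto0$.

The relative smash product of a span of $\EE_n$ algebras is functorially an
$\EE_{n-1}$ algebra. So $\varphi$ induces a map of $\EE_{2b-1}$ $R$-algebras
\[
A=R\{t\}\wedge_{R\{\theta t\}}R\lra R,\qquad t\longmapsto p^s.
\]
Here $A$ is the completed free $R$-module on the powers of $t$. It also has a
commutative augmentation $t\mapsto0$, which identifies $R$ with the $A$-module
$A/t$. Using one map on each side, we obtain an $\EE_{2b-2}$ $R$-algebra
\[
R\wedge_AR\simeq R/p^s.
\]
This proves (i) and (ii).

For (iii) it is enough by base change to treat $K$, and the argument is a
familiar one with the operation $\theta$. Let $\rho$ be the permutation
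representation of $\Sigma_p$. Comparing characters shows that the total power
of $p^s$ is
\[
p^{sp}+(p^{sp-1}-p^{s-1})(\rho-p)\in K^0(B\Sigma_p).
\]
The reduced $K$-theory of the $p$-local $2s(p-1)$-skeleton of $B\Sigma_p$ is
cyclic of order $p^s$, generated by $\rho-p$. So the total power is nonzero in
the $K/p^s$-cohomology of this skeleton, and Lemma~\ref{lem:closed} applies.
\end{proof}

\section*{Concluding remarks}

We have determined the growth rate of $N(s)$ but not its exact value. A gap of
one or two levels remains between Theorems~\ref{thm:main} and~\ref{thm:MU}.
For $s=1$ the upper bound is attained~\cite{Ang}, by a parity argument rather
than a vanishing line. We have made no attempt to optimize the constants in
Theorem~\ref{thm:K1}.

It is natural to ask whether $E/\mathfrak m^s$ attains the rate
$2(p-1)s/(p-1/q)$ of Proposition~\ref{prop:LT} at every height, as it does at
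height one. Our construction depends on the fact that a single cell turns
$K\{t\}$ into a polynomial algebra, and more cells are needed at greater
heights. For the same reason it does not decide whether the Moore spectra
$S/p^s$ attain the rate $2s$ before localization.

\begin{thebibliography}{99}
\bibitem{An} M.~Ando, \emph{Isogenies of formal group laws and power
operations in the cohomology theories $E_n$}, Duke Math. J. 79 (1995).
\bibitem{Ang} V.~Angeltveit, \emph{Topological Hochschild homology and
cohomology of $A_\infty$ ring spectra}, Geom. Topol. 12 (2008).
\bibitem{BL} A.~Baker and A.~Lazarev, \emph{On the Adams Spectral Sequence for
$R$-modules}, Algebr. Geom. Topol. 1 (2001), 173--199.
\bibitem{BM} M.~Basterra and M.~A.~Mandell, \emph{Homology of $E_n$ ring
spectra and iterated $THH$}, Algebr. Geom. Topol. 11 (2011).
\bibitem{Be} S.~Ben-Moshe, \emph{Algebraic $K$-theory of quotient ring
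spectra}, arXiv:2609.01843.
\bibitem{BMMS} R.~R.~Bruner, J.~P.~May, J.~E.~McClure and M.~Steinberger,
\emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math.
1176, Springer (1986).
\bibitem{Bu} R.~Burklund, \emph{Multiplicative structures on Moore spectra},
arXiv:2203.14787.
\bibitem{CLM} F.~R.~Cohen, T.~J.~Lada and J.~P.~May, \emph{The homology of
iterated loop spaces}, Lecture Notes in Math. 533, Springer (1976).
\bibitem{CMT} F.~R.~Cohen, J.~P.~May and L.~R.~Taylor, \emph{Splitting of
certain spaces $CX$}, Math. Proc. Cambridge Philos. Soc. 84 (1978).
\bibitem{EKMM} A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell and J.~P.~May,
\emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math.
Soc. (1997).
\bibitem{GKR} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{Cellular
$E_k$-algebras}, arXiv:1805.07184.
\bibitem{HRW} J.~Hahn, A.~Raksit and D.~Wilson, \emph{A motivic filtration on
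the topological cyclic homology of commutative ring spectra},
arXiv:2206.11208.
\bibitem{HW} J.~Hahn and D.~Wilson, \emph{Redshift and multiplication for
truncated Brown--Peterson spectra}, Ann. of Math. 196 (2022).
\bibitem{HL} M.~A.~Hill and T.~Lawson, \emph{$E_k$-pushouts and
$E_{k+1}$-tensors}, arXiv preprint (2021).
\bibitem{Ho} M.~J.~Hopkins, \emph{$K(1)$-local $E_\infty$ ring spectra}, in
Topological modular forms, Amer. Math. Soc. (2014).
\bibitem{Ko} S.~O.~Kochman, \emph{Homology of the classical groups over the
Dyer--Lashof algebra}, Trans. Amer. Math. Soc. 185 (1973).
\bibitem{HA} J.~Lurie, \emph{Higher algebra} (2017).
\bibitem{Lu} J.~Lurie, \emph{Rotation invariance in algebraic $K$-theory},
preprint (2015).
\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ.
Press (1986).
\bibitem{RW} D.~C.~Ravenel and W.~S.~Wilson, \emph{The Hopf ring for complex
cobordism}, J. Pure Appl. Algebra 9 (1977).
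\bibitem{Re} C.~Rezk, \emph{The units of a ring spectrum and a logarithmic
cohomology operation}, J. Amer. Math. Soc. 19 (2006).
\bibitem{St} N.~P.~Strickland, \emph{Products on $MU$-modules}, Trans. Amer.
Math. Soc. 351 (1999).
\bibitem{Wi} W.~S.~Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson
cohomology, Part I}, Comment. Math. Helv. 48 (1973).
\bibitem{Wu} S.~W\"uthrich, \emph{Infinitesimal thickenings of Morava
$K$-theories}, J. Pure Appl. Algebra 212 (2008).
\end{thebibliography}

\end{document}
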